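\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Quillen's lemma in finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

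\begin{abstract}
Let $R$ be a finitely generated commutative algebra over a perfect field $k$ of
characteristic $p>0$, and let $D_R$ be its ring of differential operators. We
show that the endomorphism ring of every simple $D_R$--module is algebraic over
$k$, and for smooth $R$ we determine exactly which division algebras occur. For
localizations of $R$ transcendental endomorphisms can exist, and we find the
sharp bound on their transcendence degree over regular local rings. This settles
a problem of Blickle. As an application, $D_R$--module length over an
algebraically closed field is shown to be invariant under field extension, and
the $D_R$--linear maps between finitely generated unit $R[F]$--modules are
described.
\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with the endomorphisms of simple modules over the ring
$D_R$ of differential operators in finite characteristic. If $R$ is a smooth
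affine algebra over a field $k$ of characteristic zero, then Quillen's lemma
\cite{Quillen} says that such endomorphisms are algebraic over $k$. Over an
algebraically closed field they are therefore scalars, and simple modules stay
simple when the field is enlarged. Quillen's proof applies generic freeness to
the associated graded ring of $D_R$. It breaks down in characteristic $p$, where
$D_R$ is neither finitely generated nor Noetherian.

Blickle met this difficulty in his comparison of unit $R[F]$--modules with their
underlying $D_R$--modules \cite{Blickle}. He avoided it by passing to a very
large ground field, where a counting argument of Dixmier \cite{Dixmier} applies.
He left open whether Quillen's lemma holds for regular rings essentially of
finite type over a perfect field (\cite{Blickle}, 3.4.1; see also \cite{Thesis},
Claim 3.27). Bavula \cite{Bavula} later proved it for finitely presented simple
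modules over a polynomial ring, and for a further class of holonomic ones, by
classifying these modules. In the finitely presented case the endomorphism ring
is a finite field extension of $k$.

We treat arbitrary simple modules. For algebras of finite type the answer is
positive, without any regularity assumption. Call a $k$--algebra \emph{locally
finite} if its finitely generated subalgebras are finite-dimensional.
``Countable'' always includes ``finite''.

\begin{theorem}\label{thm.main}
Let $R$ be a finitely generated commutative algebra over a perfect field $k$ of
characteristic $p>0$.
\begin{enumerate}
\item The endomorphism ring of a simple $D_R$--module is a locally finite
division algebra of countable dimension over $k$. In particular, it is $k$ if
$k$ is algebraically closed.
\item Suppose that $R$ is a smooth domain of positive dimension in which $k$ is
algebraically closed. Then every locally finite division algebra of countable
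dimension over $k$ is the endomorphism ring of a simple $D_R$--module.
\end{enumerate}
\end{theorem}

For the Weyl algebra in characteristic zero, the endomorphism rings are exactly
the finite-dimensional division algebras \cite{Quebbemann,FS.Weyl}. By (2), this
finite-dimensional form of Quillen's lemma fails in characteristic $p$ over
every perfect field that is not algebraically closed.

For rings that are only essentially of finite type the answer is negative, even
over an uncountable algebraically closed field. The failure can be measured
exactly.

\begin{theorem}\label{thm.local}
Let $R$ be a regular local ring (possibly a field), essentially of finite type
over a perfect field $k$ of characteristic $p>0$. Let $n\geq 1$ and $s$ be the
transcendence degrees over $k$ of its fraction field and of its residue field.
The largest transcendence degree over $k$ of a subfield of $\End_{D_R}(\Nn)$, as
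$\Nn$ runs through the simple $D_R$--modules, is
\[
    \min(s,\,n-1).
\]
Thus Quillen's lemma holds for $D_R$ if and only if $s=0$ or $n=1$.
\end{theorem}

The proof of Theorem \ref{thm.main}(1) is short. It replaces generic freeness by
the lying-over theorem. Most of the work goes into the other assertions. The
transcendental endomorphisms come from the module generated by the infinite
product $\prod_{j\geq0}(1-tx^{p^j})$, a variant of the Anderson--Thakur function
\cite{AT}. Filtering this module by the order of the derivatives in $t$ is
analogous to Maurischat's prolongation of $t$--motives \cite{Maurischat}, though
no result from that theory is used. The closest precedent for Theorem
\ref{thm.main} outside of $D$--module theory is the study of commuting rings for
locally finite algebras in \cite{FS.loc}.

Section 2 fixes notation. Section 3 contains the positive result and the
invariance of length under field extension. Theorem \ref{thm.main}(2) is proved
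in Section 4 and Theorem \ref{thm.local} in Section 5.

Section 6 returns to unit $R[F]$--modules. The main theorem of \cite{Blickle} is
recovered without changing the field, by an argument that also covers power
series rings. Over $\overline{\FF}_p$, the finitely generated unit
$R[F]$--modules turn out to form a full subcategory of the $D_R$--modules, closed
under subquotients. Section 7 gives examples showing the limits of these results.

\section{Differential operators: notation and basic facts}
From now on $k$ is a perfect field of characteristic $p>0$, and $R$ is a
commutative Noetherian $k$--algebra that is finite over its subring $R^p$ of
$p$th powers. We write $q=p^e$. By \cite{Yekutieli} (see also \cite{Blickle},
Section 3),
\[
    D_R=\bigcup_{e\geq 0} D^{(e)}_R,\qquad D^{(e)}_R=\End_{R^q}(R).
\]
Each $D^{(e)}_R$ is a subring containing $R$, and is finitely generated as a left
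$R$--module. The field $k$ is central in $D_R$, and the formation of $D_R$
commutes with localization. Modules are left modules unless otherwise stated.

Let $R$ be a regular domain, essentially of finite type over $k$. Elements
$y_1,\ldots,y_n$ of $R$ are \emph{coordinates} if their differentials form a
basis of $\Omega_{R/k}$. In that case $D_R$ is free, both as a left and as a
right $R$--module, on the divided power operators $\partial^{[\alpha]}$,
$\alpha\in\mathbb{N}^n$ (cf.\ \cite{EGA}, 16.11.2). These commute with each other
and satisfy
\[
    \partial^{[\alpha]}(y^\beta)=\binom{\beta}{\alpha}y^{\beta-\alpha},\qquad
    \partial^{[\alpha]}(fg)=\sum_{\beta+\gamma=\alpha}
    \partial^{[\beta]}(f)\,\partial^{[\gamma]}(g).
\]
If all $\alpha_i<q$, then $\partial^{[\alpha]}\in D_R^{(e)}$.

If in addition $R$ is local with maximal ideal $\mm$, one obtains coordinates by
taking lifts $t_1,\ldots,t_s$ of a separating transcendence basis of $R/\mm$
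together with a regular system of parameters $z_1,\ldots,z_{n-s}$. Then $R$
contains the field $k(t_1,\ldots,t_s)$.

\begin{lemma}\label{lem.unit}
In this local situation, for every nonzero $f\in R$ there is an operator
$\partial_z^{[\beta]}$, involving only the $z_i$, such that
$\partial_z^{[\beta]}(f)$ is a unit.
\end{lemma}
\begin{proof}
Let $f\in\mm^a\setminus\mm^{a+1}$ and write $f=\sum_{|\beta|=a}f_\beta z^\beta$.
Some $f_\beta$ is a unit, and the Leibniz rule gives
$\partial_z^{[\beta]}(f)\equiv f_\beta$ modulo $\mm$.
\end{proof}

Localizing at all maximal ideals, one recovers the well-known fact that a regular
domain essentially of finite type over $k$ is a simple $D_R$--module.

We will use Jacobson's density theorem in the following form. If $\Nn$ is a
simple $D_R$--module with $\End_{D_R}(\Nn)=k$, then every $k$--linear map from a
finite-dimensional subspace of $\Nn$ to $\Nn$ is induced by an element of $D_R$.

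\section{Algebraicity of endomorphisms}
In this section $R$ need not be regular or even reduced.

\begin{lemma}\label{lem.stable}
Let $\Nn=D_Rv$ be a cyclic module and let $\phi_1,\ldots,\phi_r$ be endomorphisms
of $\Nn$. For all large $e$, the finitely generated $R$--module
$M_e=D_R^{(e)}v$ is stable under every $\phi_i$.
\end{lemma}
\begin{proof}
For large $e$ all $\phi_i(v)$ lie in $M_e$. Since $D_R^{(e)}$ is a ring,
$\phi_i(M_e)=D_R^{(e)}\phi_i(v)\subseteq M_e$.
\end{proof}

\begin{theorem}\label{thm.null}
Let $\Nn$ be a simple $D_R$--module, let $\Delta=\End_{D_R}(\Nn)$, and let $\mm$
be a maximal ideal of $R$ in the support of $\Nn$.
\begin{enumerate}
\item Every field $L$ with $k\subseteq L\subseteq\Delta$ embeds over $k$ into an
algebraic closure of $R/\mm$.
\item If $R/\mm$ is algebraic over $k$, then $\Delta$ is locally finite over $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
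Choose $v\in\Nn$ with $\Ann_R(v)\subseteq\mm$. Then $v\neq 0$, so $\Nn=D_Rv$.

(1) The commutative ring $R\otimes_kL$ acts on $\Nn$. Consider the inclusion of
rings
\begin{equation}\label{eq.integral}
    R/\Ann_R(v)\ \subseteq\ B=(R\otimes_kL)/\Ann_{R\otimes L}(v).
\end{equation}
By Lemma \ref{lem.stable}, each $\phi\in L$ restricts to an $R$--linear
endomorphism of a finitely generated $R$--module containing $v$. By the
Cayley--Hamilton theorem, some monic polynomial in $\phi$ with coefficients in
$R$ kills $v$. Hence the extension \eqref{eq.integral} is integral. Let $\nn$ be
a maximal ideal of $B$ lying over $\mm$. The field $B/\nn$ is algebraic over
$R/\mm$, and the $k$--algebra map $L\to B/\nn$ is injective because $L$ is a
field.

(2) By Schur's lemma $\Delta$ is a division ring, and by (1) each of its elements
is algebraic over $k$. So the subalgebra $A$ generated by finitely many elements
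$\phi_1,\ldots,\phi_r$ is again a division ring. Choose $M_e$ stable under $A$.
As $\mm$ lies in the support of $M_e$, the $R/\mm$--vector-space $M_e/\mm M_e$
is finite-dimensional and nonzero. Being a division ring, $A$ acts faithfully on
it. The matrix entries of the $\phi_i$ generate a finite extension $k'$ of $k$,
so $A$ embeds in a matrix algebra over $k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(1)]
The support of a nonzero module contains a maximal ideal $\mm$, and $R/\mm$ is
finite over $k$ by the Nullstellensatz. So Theorem \ref{thm.null}(2) applies.
Furthermore $R$ has countable dimension over $k$, hence so do $D_R$ and
$\Nn=D_Rv$. The map $\phi\mapsto\phi(v)$ embeds $\End_{D_R}(\Nn)$ in $\Nn$.
\end{proof}

Theorem \ref{thm.null}(2) applies equally to local rings whose residue field is
algebraic over $k$, for instance to $k[[x_1,\ldots,x_n]]$ and its quotients.

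In \cite{Blickle}, Section 4, the $D_R$--module length of a finitely generated
unit $R[F]$--module is shown to be independent of the algebraically closed ground
field. For algebras of finite type this holds for all modules.

\begin{corollary}\label{cor.length}
Let $R$ be finitely generated over the algebraically closed field $k$, let $k'$
be a perfect extension field of $k$, and put $R'=k'\otimes_kR$. For every
$D_R$--module $\Mm$, the length of $k'\otimes_k\Mm$ over $D_{R'}$ equals the
length of $\Mm$ over $D_R$.
\end{corollary}
\begin{proof}
We have $D_{R'}=k'\otimes_kD_R$, and extension of scalars is exact and faithful.
It is therefore enough to show that $k'\otimes\Mm$ is simple if $\Mm$ is. Write a
nonzero element as $\sum c_i\otimes m_i$, with the $m_i$ linearly independent
over $k$ and $c_1\neq0$. Since $\End_{D_R}(\Mm)=k$, the density theorem gives an
operator fixing $m_1$ and killing the other $m_i$. So the submodule generated by
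our element contains $c_1\otimes m_1$, which generates $k'\otimes\Mm$.
\end{proof}

\section{Simple modules with prescribed endomorphisms}
Let $R$ be as in Theorem \ref{thm.main}(2). It is a simple $D_R$--module, and its
endomorphisms are multiplications by elements of $R$. By Theorem
\ref{thm.main}(1) these elements are algebraic over $k$. Thus $\End_{D_R}(R)=k$,
and the density theorem applies to $R$.

Let $\Delta$ be a locally finite division algebra of countable dimension over
$k$. It is the union of a chain $\Delta_0\subseteq\Delta_1\subseteq\cdots$ of
finite-dimensional division subalgebras. The ring $S=R\otimes_k\Delta$ is a
$D_R$--$\Delta$--bimodule, with $D_R$ acting on the first factor. We will glue
copies of $S$ in such a way that operators of high level can reach all of
$\Delta_j$ in the second factor.

\subsection{The construction}
Fix an element $x\in R$ transcendental over $k$, and finite-dimensional subspaces
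$1\in V_0\subseteq V_1\subseteq\cdots$ with union $R$. Let
$b_{j,0},\ldots,b_{j,d_j}$ be a $k$--basis of $\Delta_j$.

Starting with $P_0=k$, we define finite-dimensional subspaces $P_j\subseteq R$
and integers $e_0<e_1<\cdots$ inductively. Given $P_j$, let $W_j=V_jP_j$ be the
span of the products. By density we can choose $e_j$ so large that
\begin{equation}\label{eq.dense}
\text{every $k$--linear map $W_j\to k\subseteq R$ is induced by an element of
$D_R^{(e_j)}$.}
\end{equation}
With $q_j=p^{e_j}$, put
\[
    u_j=\sum_{l=0}^{d_j}x^{lq_j}\otimes b_{j,l}\in S,\qquad
    P_{j+1}=\sum_{l=0}^{d_j}x^{lq_j}P_j .
\]
Now form the limit along left multiplications
\[
    \Nn=\varinjlim\big(S\xrightarrow{\ u_0\ }S\xrightarrow{\ u_1\ }S
    \xrightarrow{\ u_2\ }\cdots\big),
\]
and let $\iota_j\colon S\to\Nn$ be the map from the $j$th term, so that
$\iota_j(y)=\iota_{j+1}(u_jy)$. The element $u_j$ is invertible in
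$k(x)\otimes_k\Delta_j$, since this ring is a domain of finite dimension over
$k(x)$. Hence $u_j$ is invertible in $\operatorname{Frac}(R)\otimes_k\Delta$, and
all $\iota_j$ are injective.

Left multiplication by $u_j$ is right $\Delta$--linear. It commutes with
$D_R^{(e_j)}$, because $u_j\in R^{q_j}\otimes\Delta$. Therefore the rule
\[
    \delta\cdot\iota_j(y)=\iota_j(\delta y)\qquad(\delta\in D_R^{(e_j)},\ y\in S)
\]
makes $\Nn$ a $D_R$--$\Delta$--bimodule. For $i<j$ the product
$u_{j-1}\cdots u_i$ lies in $P_j\otimes\Delta_j$. It follows that
\begin{equation}\label{eq.exhaust}
\text{each element of $\Nn$ lies in $\iota_j(W_j\otimes\Delta_j)$ for all large
$j$.}
\end{equation}

\subsection{Simplicity}
\begin{proposition}\label{prop.generate}
If $v_1,\ldots,v_m\in\Nn$ are right linearly independent over $\Delta$, then
$v=(v_1,\ldots,v_m)$ generates $\Nn^{\oplus m}$ as a $D_R$--module.
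\end{proposition}
\begin{proof}
Let $j$ be large and let $(w_a)$ be a basis of $W_j$. By \eqref{eq.exhaust},
\[
    v=\iota_j\Big(\sum_a w_a\otimes c_a\Big)
\]
with row vectors $c_a\in\Delta_j^m$, where $\iota_j$ is applied componentwise.
These rows span $\Delta_j^m$ as a left $\Delta_j$--vector-space. For otherwise
there would be a nonzero column $\lambda$ with $c_a\lambda=0$ for all $a$, and
then $\sum v_i\lambda_i=0$.

Applying \eqref{eq.dense} to the dual basis of $(w_a)$, we see that $D_Rv$
contains, for each $a$, the element
\[
    \iota_j(1\otimes c_a)=\iota_{j+1}\Big(\sum_l x^{lq_j}\otimes b_{j,l}c_a\Big).
\]
The $x^{lq_j}$ are linearly independent elements of $W_{j+1}$. By
\eqref{eq.dense} for $j+1$, the module $D_Rv$ contains all
$\iota_{j+1}(1\otimes b_{j,l}c_a)$. The rows $b_{j,l}c_a$ span $\Delta_j^m$ over
$k$, so
\[
    D_Rv\supseteq\iota_{j+1}(R\otimes\Delta_j^m)\supseteq
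    \iota_j(R\otimes\Delta_j^m).
\]
This holds for all large $j$. Hence $D_Rv=\Nn^{\oplus m}$ by \eqref{eq.exhaust}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(2)]
The case $m=1$ of the proposition says that $\Nn$ is simple. Let $\phi$ be an
endomorphism and let $v\neq0$. The pair $(v,\phi(v))$ lies in the graph of
$\phi$, a proper submodule of $\Nn^{\oplus2}$. By the case $m=2$ we have
$\phi(v)=v\lambda$ for some $\lambda\in\Delta$. As $v$ generates $\Nn$, the map
$\phi$ is right multiplication by $\lambda$. Thus
$\End_{D_R}(\Nn)\cong\Delta^{\mathrm{op}}$. To obtain $\Delta$ itself, apply the
construction to $\Delta^{\mathrm{op}}$.
\end{proof}

\section{Transcendental endomorphisms}
In this section $R$, $n$ and $s$ are as in Theorem \ref{thm.local}, and $K$ is
the fraction field of $R$.

\subsection{The upper bound}
By Theorem \ref{thm.null}(1), a field of endomorphisms of a simple module has
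transcendence degree at most $s$. This is the asserted bound unless $s=n$, that
is, unless $R=K$. In that case we compare two estimates for the growth of
$D_K^{(e)}v$.

\begin{proposition}\label{prop.field}
Let $K$ be a finitely generated field of transcendence degree $n\geq1$ over $k$,
and let $\Nn$ be a simple $D_K$--module. Then $\End_{D_K}(\Nn)$ contains no field
of transcendence degree $n$ over $k$.
\end{proposition}
\begin{proof}
Since $[K:K^q]=q^n$, the ring $D_K^{(e)}$ is the algebra of $q^n\times q^n$
matrices over $K^q$. It has dimension $q^n$ as a left $K$--vector-space.

Suppose that the endomorphism ring contains a purely transcendental extension
$L=k(t_1,\ldots,t_n)$. The ring $K\otimes_kL$ is Noetherian, so there is a
$v\in\Nn$ whose annihilator $\nn$ in this ring is prime. As in
\eqref{eq.integral}, the domain $E=(K\otimes_kL)/\nn$ is integral over $K$. So
$E$ is a field, finitely generated and of transcendence degree $n$ over $k$. In
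particular $c=[E:L]$ is finite.

For large $e$ the finite-dimensional $K$--vector-space $M_e=D_K^{(e)}v$ is stable
under the $t_i$, by Lemma \ref{lem.stable}. Nonzero polynomials in the $t_i$ act
injectively on it, hence bijectively. Thus $M_e$ is stable under $L$. The action
of $K^q\otimes_kL$ commutes with $D_K^{(e)}$, so every element of
$K^q\otimes_kL$ that kills $v$ kills $M_e$. Consequently $M_e$ is a vector-space
over the image $E_e$ of $K^q\otimes_kL$ in $E$, which is a field between $L$ and
$E$. The matrix algebra $D_K^{(e)}$ acts $E_e$--linearly on $M_e\neq0$, so
$\dim_{E_e}M_e\geq q^n$. Therefore
\begin{equation}\label{eq.lower}
    \dim_KM_e=\frac{\dim_{K^q}M_e}{q^n}\ \geq\ [E_e:K^q]
    =\frac{[E:K^q]}{[E:E_e]}\ \geq\ \frac{q^n}{c}.
\end{equation}

On the other hand, fix $q_0=p^{e_0}$ with $q_0^n>c$. Write $1$ as the sum of the
$q_0^n$ diagonal matrix units $\pi_i$ of $D_K^{(e_0)}$, and choose $i$ with
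$w=\pi_iv\neq0$. For $e\geq e_0$ the ring $D_K^{(e)}$ is the direct sum of the
left ideals generated by these idempotents, and they are pairwise isomorphic.
Hence $\dim_KD_K^{(e)}w\leq q^n/q_0^n$. Since $\Nn$ is simple,
$v\in D_K^{(e)}w$ for large $e$. Then $\dim_KM_e\leq q^n/q_0^n$, which
contradicts \eqref{eq.lower}.
\end{proof}

\subsection{A module attaining the bound}\label{sec.omega}
Let $d=\min(s,n-1)$. We may assume $d\geq1$. Choose coordinates
$t_1,\ldots,t_d,z_1,\ldots,z_{n-d}$ as follows. If $R$ is not a field, then
$d=s$, and we take the coordinates of Lemma \ref{lem.unit}. If $R$ is a field, we
take any separating transcendence basis. Put $x=z_1$ and
$L=k(t_1,\ldots,t_d)\subseteq R$. Let
\[
    D'=\bigoplus_\beta R\,\partial_z^{[\beta]}
\]
be the subring of $L$--linear operators in $D_R$. The field $L$ is central in
$D'$, and $D_R$ is a free right $D'$--module on the operators
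$\partial_t^{[\alpha]}$, $\alpha\in\mathbb{N}^d$.

The elements
\[
    \Omega_e=\prod_{i=1}^d\ \prod_{0\leq j<e}\big(1-t_ix^{p^j}\big)
\]
are units of $R$. Let $\Ll=R\omega$ be a free $R$--module of rank one, and put
$\omega_e=\Omega_e^{-1}\omega$. One should think of $\omega$ as the infinite
product and of $\omega_e$ as its tail. Define
\begin{equation}\label{eq.action}
    \delta(f\omega_e)=\delta(f)\,\omega_e\qquad
    (f\in R,\ \delta\in D'\cap D_R^{(e)}).
\end{equation}
These rules are compatible, because $\Omega_{e+1}/\Omega_e$ lies in $L[x^q]$ and
so commutes with $D'\cap D_R^{(e)}$. They make $\Ll$ a $D'$--module.

This module is simple. Indeed, a submodule containing $f\omega\neq0$ contains
every $f\omega_e$. So it contains $\delta(f)\omega$ for all $\delta\in D'$, and
some $\delta(f)$ is a unit by Lemma \ref{lem.unit} (trivially so if $R$ is a
field).

Now consider the induced module
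\[
    \Nn=D_R\otimes_{D'}\Ll=\bigoplus_{\alpha\in\mathbb{N}^d}
    \partial_t^{[\alpha]}\otimes\Ll .
\]
As $L$ is central in $D'$, the formula
$\rho(a)(\delta\otimes y)=\delta\otimes ay$ defines an embedding
\[
    \rho\colon L\to\End_{D_R}(\Nn).
\]
The following proposition therefore completes the proof of Theorem
\ref{thm.local}.

\begin{proposition}\label{prop.simple}
The $D_R$--module $\Nn$ is simple.
\end{proposition}
\begin{proof}
\textsc{Step 1}: \emph{Reduction to first order.} The maps
$\epsilon_i=\rho(t_i)-t_i$ are $D'$--linear, and
\[
    \epsilon_i(\partial_t^{[\alpha]}\otimes y)
    =[\partial_t^{[\alpha]},t_i]\otimes y=\partial_t^{[\alpha-1_i]}\otimes y .
\]
Here $1_i$ is the $i$th unit vector, and the right side is zero if $\alpha_i=0$.
Thus $\Nn_m=\bigoplus_{|\alpha|\leq m}\partial_t^{[\alpha]}\otimes\Ll$ is the
common kernel of the monomials of degree $m+1$ in the $\epsilon_i$. In
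particular it is a $D'$--submodule. The monomials of degree $m$ identify
$\Nn_m/\Nn_{m-1}$ with a finite direct sum of copies of $\Nn_0=\Ll$. So each
$\Nn_m$ has finite length over $D'$, with all composition factors isomorphic to
$\Ll$.

It follows that every nonzero $D_R$--submodule of $\Nn$ contains the image of a
$D'$--linear embedding $\psi\colon\Ll\to\Nn$. Since $\Nn_0$ is $D'$--simple and
generates $\Nn$ over $D_R$, it suffices to show that any such $\psi$ has image in
$\Nn_0$. Suppose not. After composing with a monomial in the $\epsilon_i$ we may
assume that the image lies in $\Nn_1$ but not in $\Nn_0$. Writing
$\partial_i=\partial/\partial t_i$, we then have
\[
    \psi(\omega)=1\otimes r\omega+\sum_{i=1}^d\partial_i\otimes c_i\omega
\]
with $r,c_i\in R$ and, say, $c_1\neq0$.

\textsc{Step 2}: \emph{A sequence of equations.} In $D_R$ we have
$\Omega_e^{-1}\partial_i\,\Omega_e=\partial_i+\partial_i(\Omega_e)/\Omega_e$.
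Multiplying the last formula by $\Omega_e^{-1}$ therefore gives
\[
    \psi(\omega_e)=1\otimes g_e\omega_e+\sum_i\partial_i\otimes c_i\omega_e,
    \qquad
    g_e=r-\sum_ic_i\sum_{0\leq l<e}\frac{x^{p^l}}{1-t_ix^{p^l}} .
\]
For $0<m<p^e$ the operator $\partial_x^{[m]}$ kills $\omega_e$, by
\eqref{eq.action}. So it kills $\psi(\omega_e)$. As it commutes with the
$\partial_i$, we conclude that
\[
    \partial_x^{[m]}(g_e)=0\quad\text{and}\quad\partial_x^{[m]}(c_i)=0
    \qquad(0<m<p^e).
\]
In particular every $\partial_x^{[m]}$ commutes with multiplication by $c_i$.

Take $e=j+1$ and $m=p^j$. On rational functions of $u=x^{p^j}$ with coefficients
in $L$, the operator $\partial_x^{[p^j]}$ acts as $d/du$. It sends $u/(1-t_iu)$
to $(1-t_iu)^{-2}$. The equation $\partial_x^{[p^j]}(g_{j+1})=0$ thus becomes
\begin{equation}\label{eq.poles}
    \sum_{i=1}^d\frac{c_i}{(1-t_ix^{p^j})^2}=\partial_x^{[p^j]}(g_j)
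    \qquad\text{for all } j\geq0 .
\end{equation}

\textsc{Step 3}: \emph{Comparison of poles.} The field $K$ is finite and
separable over $k(t,z)$. Choose a finitely generated subalgebra $T\subseteq K$
that is \'etale over $k[t,z]$ and contains $r$, the $c_i$ and $c_1^{-1}$. The
ring $T[\Omega_j^{-1}]$ contains $g_j$ and is stable under $\partial_x^{[p^j]}$.
Put $h_j=\Omega_{j+1}/(1-t_1x^{p^j})\in k[t,x]$. All terms of \eqref{eq.poles}
other than the one with $i=1$ lie in $T[h_j^{-1}]$, hence so does that term. Thus
$1-t_1x^{p^j}$ is a unit in $T[h_j^{-1}]$, for every $j$.

The hypersurfaces $t_1x^{p^j}=1$ in $\mathbb{A}^n_k$ are irreducible and pairwise
distinct. The image of $\Spec T$ in $\mathbb{A}^n_k$ is a dense open set, so for
large $j$ it contains the generic point of the $j$th hypersurface. At that point
$h_j$ does not vanish. Hence $1-t_1x^{p^j}$ lies in a prime ideal of
$T[h_j^{-1}]$, a contradiction.
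\end{proof}

\begin{remark}
Theorem \ref{thm.local} determines the possible transcendence degrees. We do not
have a complete list of the division algebras that occur over such local rings,
as we do in the case of finite type.
\end{remark}

\section{Application to unit $R[F]$--modules}
For regular $R$, a \emph{unit $R[F^e]$--module} is an $R$--module $\Mm$ with an
isomorphism $\vartheta\colon F^{e*}\Mm\to\Mm$. As in \cite{Blickle}, a unit
$R[F]$--module is a unit $R[F^e]$--module for some $e$, where $e$ may be replaced
by a multiple when forming maps and submodules. Every unit $R[F]$--module is
naturally a $D_R$--module.

In this section $k$ is algebraically closed, and $R=\Sigma^{-1}R_0$ is a
localization of a ring $R_0$ that is either a regular finitely generated
$k$--algebra or $k[[x_1,\ldots,x_n]]$. This includes all regular rings
essentially of finite type over $k$. We use the following known facts, all of
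which are recalled in \cite{Blickle}.
\begin{enumerate}
\item[(a)] Finitely generated unit $R[F^e]$--modules form an abelian category
closed under unit submodules. Each has a \emph{root}, that is, a finitely
generated $R$--submodule $M\subseteq RF^e(M)$ generating it over $R[F^e]$. Over
$R_0$ they have finite length as $D_{R_0}$--modules (\cite{Lyubeznik}, Sections
2, 3 and 5).
\item[(b)] The functor $F^{e*}$ is an auto-equivalence of the category of
$D_R$--modules, and the structure map $\vartheta$ of a unit module is
$D_R$--linear (Frobenius descent; \cite{Blickle}, Section 3).
\item[(c)] A finite-dimensional $k$--vector-space with a bijective $q$--linear
endomorphism has a basis of fixed vectors (\cite{Dieudonne}, Proposition 3).
\end{enumerate}

\begin{theorem}\label{thm.unit}
Let $\Mm$ and $\Mm'$ be finitely generated unit $R[F^e]$--modules.
\begin{enumerate}
\item The natural map
$k\otimes_{\FF_q}\Hom_{R[F^e]}(\Mm,\Mm')\to\Hom_{D_R}(\Mm,\Mm')$ is an
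isomorphism of finite-dimensional vector-spaces.
\item The length of $\Mm$ as a unit $R[F]$--module equals its length as a
$D_R$--module.
\item Let $k=\overline{\FF}_p$. Then every $D_R$--linear map $\Mm\to\Mm'$ is a
map of $R[F]$--modules, and every $D_R$--submodule of $\Mm$ is a unit
$R[F]$--submodule.
\end{enumerate}
\end{theorem}

For $R$ essentially of finite type, (2) is the main theorem of \cite{Blickle}.
The use of (b) and (c) below follows that paper.

\begin{proof}
We first show that $\Mm$ has finite $D_R$--length and that its composition
factors have endomorphism ring $k$. Let $M$ be a finitely generated
$R_0$--submodule of $\Mm$ that spans a root over $R$. There is a
$\sigma\in\Sigma$ with $\sigma M\subseteq R_0F^e(M)$, and since $q\geq2$ this
gives $\sigma^{-1}M\subseteq R_0F^e(\sigma^{-1}M)$. So $\sigma^{-1}M$ is a root
of a finitely generated unit $R_0[F^e]$--module whose localization is $\Mm$. By
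(a), $\Mm$ has a finite filtration whose quotients are nonzero localizations
$\Sigma^{-1}\Nn$ of simple $D_{R_0}$--modules $\Nn$.

Such an $\Nn$ embeds in $\Sigma^{-1}\Nn$, and is contained in every nonzero
$D_{R_0}$--submodule of it. Hence $\Sigma^{-1}\Nn$ is $D_R$--simple, and each of
its endomorphisms preserves $\Nn$ and is determined by its restriction to $\Nn$.
By Theorem \ref{thm.null}, applied to $R_0$, this restriction is a scalar.

(1) By what we have just shown, $H=\Hom_{D_R}(\Mm,\Mm')$ is finite-dimensional
over $k$. By (b), the map
$\Phi(\phi)=\vartheta'\circ F^{e*}(\phi)\circ\vartheta^{-1}$ is a bijective
$q$--linear endomorphism of $H$. Its fixed vectors are the $R[F^e]$--linear maps,
so (c) gives the claim. It follows also that
\begin{equation}\label{eq.powers}
    \Hom_{R[F^{er}]}(\Mm,\Mm')=\FF_{q^r}\otimes_{\FF_q}\Hom_{R[F^e]}(\Mm,\Mm'),
\end{equation}
as both sides are the fixed vectors of $\Phi^r$.

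(2) It suffices to show that if $\Mm$ is simple as a unit $R[F]$--module, then it
is $D_R$--simple. By (b), the $D_R$--socle of any unit module is a unit
submodule, so $\Mm$ is $D_R$--semisimple. The ring $E=\End_{R[F^e]}(\Mm)$ is a
finite division ring, hence a field. By \eqref{eq.powers} and Schur's lemma,
$\FF_{q^r}\otimes_{\FF_q}E$ is a division ring for every $r$. This forces
$E=\FF_q$. By (1) the semisimple module $\Mm$ has $\End_{D_R}(\Mm)=k$, so it is
simple.

(3) The first assertion follows from (1) and \eqref{eq.powers}. Let
$\Nn\subseteq\Mm$ be a nonzero $D_R$--submodule. Then $\Nn\cap\Soc\Mm$ is
nonzero, and it is the image of a $D_R$--linear endomorphism of the semisimple
module $\Soc\Mm$. By the first assertion it is a unit $R[F]$--submodule. Divide
by it and use induction on the $D_R$--length of $\Mm$.
\end{proof}

Part (3) fails over every larger $k$: if $c\in k$ is transcendental over $\FF_p$,
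then $R\cdot(1,c)\subseteq R^{\oplus2}$ is a $D_R$--submodule that is stable
under no power of the Frobenius.

\section{Examples}

\subsection{A simple module of infinite geometric length}
Suppose that $k$ is not algebraically closed. By the Artin--Schreier theorem its
algebraic closure has infinite degree, so $k$ has an algebraic extension $\Delta$
of countably infinite degree. Theorem \ref{thm.main}(2) gives a simple
$D_{k[x]}$--module $\Nn$ with endomorphism ring $\Delta$. The ring
$\bar k\otimes_k\Delta$ acts faithfully on $\bar k\otimes_k\Nn$ and contains
arbitrarily large sets of orthogonal idempotents. Hence $\bar k\otimes_k\Nn$ has
infinite length.

\subsection{Base change over a function field}
Let $k$ be algebraically closed, let $R=k(t,x)$, and let $\Nn$ be the simple
module of Section \ref{sec.omega}, on which $L=k(t)$ acts through $\rho$. Let
$k'\neq k$ be an algebraically closed extension and pick $c\in k'\setminus k$.
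Then $k'\otimes_k\Nn$ is a free module over the domain $k'\otimes_kL$. In this
domain $t-c$ is not a unit, as it is killed by the homomorphism to $k'$ that
sends $t$ to $c$. So the submodules $(\rho(t)-c)^m(k'\otimes_k\Nn)$ form an
infinite descending chain. Corollary \ref{cor.length} therefore does not extend
to rings essentially of finite type.

\subsection{Power series in one variable}
Theorem \ref{thm.main}(2) has no analog for $R=k[[x]]$. We show that, for any
perfect $k$, all simple $D_R$--modules have endomorphism ring $k$.

Let $K=k((x))$, and let $C\subseteq D_R$ be the $k$--span of the operators
$x^m\partial^{[m]}$. By Lucas' theorem $C$ is the algebra of locally constant
functions $\tau\colon\ZZ_p\to k$, where $\tau$ multiplies $x^i$ by $\tau(i)$. For
$\alpha\in\ZZ_p$, let $Kx^\alpha$ be the $D_K$--module of rank one in which
$\tau$ multiplies $x^{\alpha+i}$ by $\tau(\alpha+i)$. Its endomorphism ring is
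$k$.

\begin{proposition}
Every simple $D_K$--module is isomorphic to some $Kx^\alpha$.
\end{proposition}
\begin{proof}
The subring $I=RC$ of $D_K$ satisfies $xI=Ix$ and $D_K=\bigcup_ix^{-i}I$. For
$\delta\in I$ the operator $x\delta$ raises the $x$--adic valuation. So
$1-x\delta$ is an injective endomorphism of the finite-dimensional
$K^q$--vector-space $K$, for large $q$, and hence a unit of $D_K$.

Let $\Nn$ be simple and let $0\neq v\in\Nn$. By the last remark, $v$ has nonzero
image in the $C$--module $\Nn/xIv$. This image survives localization at some
maximal ideal of $C$. The maximal ideals correspond to the points
$\alpha\in\ZZ_p$, and the local rings are all $k$. So there are an $\alpha$ and a
$k$--linear form $\ell$ on $\Nn$ with
\[
    \ell(v)\neq0,\qquad \ell(xIv)=0,\qquad \ell(\tau y)=\tau(\alpha)\ell(y)
    \quad(\tau\in C,\ y\in\Nn).
\]
Define
\[
    \phi(y)=\sum_{i\in\ZZ}\ell(x^{-i}y)\,x^{\alpha+i}.
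\]
For each $y\in\Nn$ we have $x^mRy\subseteq xIv$ for large $m$. Hence
$\phi(y)\in Kx^\alpha$, and $\phi$ is $K$--linear. It is $C$--linear because
$x^{-i}\tau x^i$ is the function $a\mapsto\tau(a+i)$. Thus $\phi$ is a nonzero
map between simple $D_K$--modules, and so an isomorphism.
\end{proof}

If a simple $D_R$--module is $x$--power torsion, then it is $K/R$ by Kashiwara's
equivalence \cite{Haastert}, and its endomorphism ring is $k$. Otherwise it
embeds in its localization, which is a simple $D_K$--module, and the proposition
shows that its endomorphisms are again scalars.

\end{document}
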